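# Closed Reeb orbits of non-positive mean index and localized equivariant Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the Reeb flow on a star-shaped hypersurface has a homologically visible closed orbit whose mean index is zero or negative, then it has infinitely many simple closed orbits.

## 1. Introduction

This note is devoted to the following result.

**Theorem A.** *Let $\Sigma\subset\mathbb R^{2n}$ be a compact star-shaped hypersurface. Assume that its Reeb flow has a visible closed orbit of mean index at most zero. Then the flow has infinitely many simple closed orbits.*

A closed orbit is called *visible* if it is isolated and its rational local symplectic homology is nonzero. Every non-degenerate simple orbit is visible. Nothing is assumed about the other orbits of the flow.

The proof gives a stronger statement, Theorem 6.1. It applies to every Liouville domain with vanishing first Chern class and vanishing rational symplectic homology. The mean index need only be smaller than the period divided by a capacity of the domain. Moreover, the reciprocals of the periods of the simple orbits have infinite sum.

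Theorem A is a case of the Hofer–Zehnder conjecture, which predicts that a homologically unnecessary closed orbit forces infinitely many others. Its analogue for closed geodesics is a theorem of Bangert and Klingenberg [BK], whose proof uses an explicit homotopy of loops. For star-shaped hypersurfaces the closest result is due to Çineli, Ginzburg and Gürel [CGG2, Theorem B]. They obtain infinitely many orbits when the whole flow is non-degenerate and some orbit has strictly negative mean index. Orbits of mean index zero were left open, even for non-degenerate flows, and they are excluded by hypothesis in the multiplicity theorems of [DLLW] and [AM]; see also [FZ]. We settle both the case of mean index zero and the degenerate case. The Hofer–Zehnder conjecture for arbitrary unnecessary orbits, and the conjecture that $\Sigma$ always carries $n$ simple orbits, are not settled here.

Our main tool is the localization theorem of Shelukhin and Zhao [SZ], which implies a Smith inequality for filtered symplectic homology. If there are few closed orbits, the dimension of this homology is bounded, and the Smith inequality spreads its maximal value over long intervals of periods. This step follows [CGG1] and [CGG2], and goes back to Shelukhin [Sh]. Localization for $\mathbb Z/p$ is also used in the recent solution of the closed geodesic problem for simply connected manifolds [CG].

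On those long intervals the Smith inequality is an equality, so the equivariant homology is a free module. We deduce that, as the period grows, the degrees in which the filtered homology lives all increase at a definite speed. The iterates of an orbit of small mean index cannot keep up with them.

## 2. Filtered symplectic homology

We collect the facts that we need. Detailed accounts are given in [CGG1] and [CGG2].

Throughout, $(W,\lambda)$ is a Liouville domain of dimension $2n$ with $c_1(TW)=0$. We fix a trivialization of $\Lambda^n_{\mathbb C}TW$ and grade by the Conley–Zehnder index. A closed Reeb orbit $x$ on $\partial W$, simple or not, has a period $A(x)$ and a mean index $\hat\mu(x)$. Its iterates satisfy
$$A(x^k)=kA(x),\qquad \hat\mu(x^k)=k\hat\mu(x).$$
The set of periods is denoted by $\operatorname{Spec}$, and a positive number outside it is called *regular*. If $t$ is regular, then so is $t/k$ for every integer $k\ge1$.

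For regular $t$ and a field $F$, let $SH^{<t}_*(F)$ be the Floer homology of a Hamiltonian of slope $t$. It is finite-dimensional and changes only when $t$ crosses $\operatorname{Spec}$. For regular $t<t'$ there is an exact sequence
$$\cdots\to SH_j^{<t}\to SH_j^{<t'}\to SH_j^{(t,t')}\to SH_{j-1}^{<t}\to\cdots. \tag{2.1}$$
The direct limit of the groups $SH^{<t}_*(F)$ is the symplectic homology $SH_*(W;F)$.

An isolated closed orbit $x$ has a local symplectic homology $SH_*(x;F)$, computed by a finite complex of free abelian groups. Hence a visible orbit has $SH_*(x;F)\neq0$ for every field $F$. A good non-degenerate orbit of index $\mu$ has rational local homology of rank one in each of the degrees $\mu$ and $\mu+1$. In particular, all odd iterates of a simple orbit of a non-degenerate flow are visible.

**Theorem 2.1.** *Assume that only finitely many closed orbits have period below any given bound.*

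1. *If $(t,t')\cap\operatorname{Spec}=\{a\}$, then $SH_*^{(t,t')}(F)=\bigoplus_{A(x)=a}SH_*(x;F)$.*
2. *$SH_j(x;F)=0$ unless $|j-\hat\mu(x)|\le n$.*
3. *For every simple orbit $y$ there is a constant $h(y)$ with $\dim SH_*(y^k;F)\le h(y)$ for all $k$ and all fields $F$.*
4. *If $x$ is visible, there is an integer $N(x)\geq 1$ such that $x^k$ is visible for all $k\equiv1 \bmod N(x)$.* $\square$

The first three statements are the Floer-theoretic form of Gromoll–Meyer theory [GG], [McL], [CGG1]. The constant in (3) is independent of $F$ for the following reason. Let $\varphi$ be the return map of $y$. Then $\dim SH_*(y^k;F)$ is at most twice the dimension of the local Floer homology $HF_*(\varphi^k;F)$. Up to a shift in degree, the latter is one of finitely many groups $HF_*(\varphi^d;F)$, where the numbers $d$ depend only on the Floquet multipliers. The dimension of each of these groups is bounded by the number of fixed points of a non-degenerate perturbation.

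Statement (4) is the persistence of local homology under odd admissible iterations [HM], [HHM], [CGG1]. One can take for $N(x)$ any even common multiple of the orders of the roots of unity among the Floquet multipliers of $x$.

The fundamental class of $W$ defines the unit $e\in SH_n^{<t}$ for every regular $t$.

**Definition 2.2.** The capacity of $W$ is
$$c(W)=\inf\{t:\ e=0\text{ in }SH_n^{<t}(\mathbb Q)\}.$$

It is positive, and it is finite exactly when $SH_*(W;\mathbb Q)=0$. If $W$ is a star-shaped domain contained in a ball of radius $r$, then $c(W)\le\pi r^2$. The next statement is the uniform vanishing used in [Ir] and [GS]. We include the proof because the dependence on the coefficients matters to us.

**Proposition 2.3.** *Let $C>c(W)$. For all but finitely many primes $p$, the map*
$$SH_*^{<t}(\mathbb F_p)\to SH_*^{<t'}(\mathbb F_p)$$
*is zero for all regular $t,t'$ with $t'\ge t+C$.*

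*Proof.* Choose a regular $C'$ between $c(W)$ and $C$. The integral class $e\in SH_n^{<C'}(\mathbb Z)$ vanishes over $\mathbb Q$, so it has finite order. Hence it vanishes over $\mathbb F_p$ for every $p$ not dividing this order. The map in question is the pair-of-pants product with $e\in SH_n^{<C'}(\mathbb F_p)$. $\square$

## 3. The theorem of Shelukhin and Zhao

In this section $p$ is an odd prime and all homology has coefficients in $\mathbb F_p$. For regular $t$ we put
$$b_j(t)=\dim SH_j^{<t},\qquad r_p(t)=\sum_j b_j(t).$$

Let $H$ be an autonomous Hamiltonian on the completion of $W$ which is a convex function of the radial coordinate and has large slope. The action of its one-periodic orbits is an increasing function $a(T)$ of the Reeb period $T$. The orbits of $pH$ of Reeb period $T$ then have action $p\,a(T/p)$. So the Floer complex of $pH$ below action $p\,a(t/p)$ computes $SH^{<t}$, while that of $H$ below action $a(t/p)$ computes $SH^{<t/p}$.

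After a small perturbation of $H$, loop rotation gives a $\mathbb Z/p$-equivariant Floer complex of the $p$-th iterate, filtered by action. Shelukhin and Zhao, extending the case $p=2$ due to Seidel [Se], prove that the equivariant pants product becomes an isomorphism after the generator $u$ of $H^2(B\mathbb Z/p)$ is inverted. We use the action-filtered form of their result, which underlies the filtered Smith inequalities of [SZ] and [CGG1]. In our notation it reads as follows.

**Theorem 3.1** [SZ]**.** *Let $t<t'$ be regular. There are finite-dimensional graded complexes $K^t\subset K^{t'}$ whose inclusion induces the map $SH_*^{<t}\to SH_*^{<t'}$, and complexes of graded $\mathbb F_p[u]$-modules $E^t\subset E^{t'}$, where*
$$E^s=(K^s\oplus\theta K^s)\otimes\mathbb F_p[u],\qquad \deg\theta=-1,\quad\deg u=-2,$$
*with the following properties for $s=t,t'$.*

1. *In $E^s/uE^s$ the subspace $\theta K^s$ is a subcomplex. Its homology is $SH^{<s}_*$ shifted down by one, and the quotient complex is $K^s$.*
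2. *The rank of $H_*(E^s)$ over $\mathbb F_p[u]$ is $2r_p(s/p)$.*
3. *If $[t/p,t'/p]$ is disjoint from $\operatorname{Spec}$, then $H_*(E^{t'}/E^t)$ is a torsion module.* $\square$

Statement (3) is the localization isomorphism for an action window in which $H$ has no orbits. The orbits of the $p$-th iterate in the corresponding window are then permuted freely by $\mathbb Z/p$.

The first assertion of the next lemma is the Smith inequality. The rest is the usual description of the case of equality.

**Lemma 3.2.** *For regular $t$ we have $r_p(t/p)\le r_p(t)$. If equality holds, then $H_*(E^t)$ is a free $\mathbb F_p[u]$-module, the map $H_*(E^t)\to SH_*^{<t}$ is surjective, and*
$$\dim H_j(E^t)=\sum_{i\ge j}b_i(t)\quad\text{for all } j. \tag{3.1}$$

*Proof.* The module $H_*(E^t)$ is finitely generated and graded. So it is the sum of a free module of rank $2r_p(t/p)$ and of some number $s$ of modules of the form $\mathbb F_p[u]/u^k$, $k\geq 1$. The exact sequence for multiplication by $u$, together with Theorem 3.1(1), gives
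$$2r_p(t/p)+2s=\dim H_*(E^t/uE^t)\le 2r_p(t).$$
This proves the inequality.

Suppose that equality holds. Then $s=0$, so $H_*(E^t)$ is free and $H_*(E^t/uE^t)=H_*(E^t)/u$. Moreover, the connecting map of the pair $(E^t/uE^t,\theta K^t)$ vanishes. Hence $H_j(E^t)/u$ maps onto $SH_j^{<t}$ and has dimension $b_j(t)+b_{j+1}(t)$. By freeness,
$$\dim H_j(E^t)=\sum_{k\ge0}\big(b_{j+2k}(t)+b_{j+2k+1}(t)\big). \qquad\square$$

## 4. Sparse Reeb flows

**Definition 4.1.** The Reeb flow on $\partial W$ is *sparse* if
$$S=\sum_{y\ \text{simple}}\frac1{A(y)}<\infty .$$

A flow with finitely many simple closed orbits is sparse. A sparse flow has only finitely many closed orbits below any given period, so $\operatorname{Spec}$ is discrete and Theorem 2.1 applies.

In Sections 4 and 5 we assume that $c(W)<\infty$ and that the flow is sparse, with $S>0$. We fix $C>c(W)$. An odd prime is called *admissible* if the conclusion of Proposition 2.3 holds for it.

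Enumerate the simple orbits as $y_1,y_2,\dots$, with periods $a_1\le a_2\le\cdots$.

**Lemma 4.2.** *Let $I\subset(0,\infty)$ be a bounded open interval, let $m\geq 0$, and let $\ell>0$ satisfy $\ell\sum_{i>m}1/a_i<1$. For all large $\tau$, the interval $\tau I$ contains a closed interval of length $\ell$ containing no multiple of any $a_i$ with $i>m$.*

*Proof.* Let $\nu(T)$ be the number of indices $i$ with $a_i\le T$. For every $k$ we have
$$\frac{\nu(T)}T\le \frac kT+\sum_{i>k}\frac1{a_i},$$
so $\nu(T)=o(T)$. The number of multiples of the $a_i$, $i>m$, in $\tau I$ is at most
$$\tau|I|\sum_{i>m}\frac1{a_i}+\nu(\tau\sup I)=\tau|I|\sum_{i>m}\frac1{a_i}+o(\tau).$$
These points cut $\tau I$ into open intervals. For large $\tau$ their average length exceeds $\ell$. $\square$

**Proposition 4.3.** *There is a constant $R_0$ such that $r_p(t)\le R_0$ for all admissible $p$ and all regular $t$.*

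*Proof.* Choose $m$ with $(C+1)\sum_{i>m}1/a_i<1$, and put
$$R_0=\sum_{i\le m}h(y_i)\Big(\frac{C+1}{a_i}+1\Big).$$
Fix $p$ and $t$. The function $r_p$ is constant on a bounded open interval $I$ of regular values containing $t$. If $s\in p^kI$ is regular, then so are $s/p,\dots,s/p^k$, and Lemma 3.2 gives $r_p(s)\ge r_p(t)$.

By Lemma 4.2, for large $k$ the interval $p^kI$ contains an interval of length $C+1$ free of multiples of the $a_i$ with $i>m$. Choose regular $s<s'$ in it with $s'-s\ge C$. By Proposition 2.3 and (2.1), the map $SH_{*+1}^{(s,s')}\to SH_*^{<s}$ is onto. By Theorem 2.1(1), (3) and induction over the periods in $(s,s')$, its source has dimension at most $R_0$. Hence $r_p(t)\le r_p(s)\le R_0$. $\square$

For admissible $p$, let $R_p\le R_0$ be the maximum of $r_p$.

**Definition 4.4.** A closed interval $P\subset(0,\infty)$ is *$p$-saturated* if $\frac1pP$ is disjoint from $\operatorname{Spec}$ and
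$$r_p(t/p)=r_p(t)=R_p\quad\text{for every regular }t\in P.$$

**Proposition 4.5.** *For every admissible $p$ there is a $p$-saturated interval of length $p/(2S)$.*

*Proof.* Let $I$ be a bounded open interval of regular values on which $r_p=R_p$. By Lemma 3.2 and maximality, $r_p=R_p$ at every regular point of $p^kI$, for every $k\geq 0$. Apply Lemma 4.2 with $m=0$ and $\ell=1/(2S)$. For large $k$ it gives a closed interval $J\subset p^kI$ of length $1/(2S)$ which is disjoint from $\operatorname{Spec}$. Take $P=pJ\subset p^{k+1}I$. $\square$

The essential point is that the length of $P$ tends to infinity with $p$, while $C$ and $R_0$ do not depend on $p$.

## 5. Some properties of saturated intervals

Let $p$ be admissible, let $P$ be $p$-saturated, and write $R=R_p$. For regular $t\in P$, list the degrees of a homogeneous basis of $SH_*^{<t}(\mathbb F_p)$ as
$$d_1(t)\ge d_2(t)\ge\dots\ge d_R(t).$$
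Put $T_j(t)=\sum_{i\ge j}b_i(t)$. Then $d_\alpha(t)\ge j$ if and only if $T_j(t)\ge\alpha$.

**Proposition 5.1.** *Let $t<t'$ be regular points of $P$ and let $1\le\alpha\le R$. Then $d_\alpha(t')\ge d_\alpha(t)$. If $t'\ge t+C$, then $d_\alpha(t')\ge d_\alpha(t)+1$.*

*Proof.* By Lemma 3.2, the module $H_*(E^t)$ is free. By Theorem 3.1(3), the module $H_*(E^{t'}/E^t)$ is torsion. So the connecting map from the second to the first vanishes, and the upper arrow in the commutative square
$$\begin{array}{ccc}
H_j(E^t)&\longrightarrow&H_j(E^{t'})\\
\downarrow&&\downarrow\\
SH_j^{<t}&\longrightarrow&SH_j^{<t'}
\end{array}$$
is injective. By (3.1) we obtain $T_j(t)\le T_j(t')$ for all $j$. This is the first assertion.

If $t'\ge t+C$, the lower arrow is zero. Then $H_j(E^t)$ injects into the kernel of the right vertical arrow. That arrow is surjective by Lemma 3.2, so its kernel has dimension $T_j(t')-b_j(t')=T_{j+1}(t')$. Therefore
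$$T_j(t)\le T_{j+1}(t')\quad\text{for all }j.$$
Taking $j=d_\alpha(t)$ gives $T_{j+1}(t')\ge\alpha$, which is the second assertion. $\square$

**Corollary 5.2.** *For regular $t<t'$ in $P$ and every $\alpha$,*
$$d_\alpha(t')-d_\alpha(t)\ \ge\ \frac{t'-t}{C}-1 .$$

*Proof.* Let $k\ge0$ be the largest integer with $kC<t'-t$, so that $k\ge (t'-t)/C-1$. If $k=0$, use the first assertion of Proposition 5.1. Otherwise, since $\operatorname{Spec}$ is discrete, we can cut $[t,t']$ at regular points into $k$ intervals of length at least $C$. Apply the second assertion to each of them. $\square$

## 6. Applications to the mean index

**Theorem 6.1.** *Let $W$ be a Liouville domain with $c_1(TW)=0$ and $SH_*(W;\mathbb Q)=0$. Assume that the Reeb flow on $\partial W$ has a visible closed orbit $x$ with*
$$\hat\mu(x)<\frac{A(x)}{c(W)} .$$
*Then*
$$\sum_{y\ \mathrm{simple}}\frac1{A(y)}=\infty .$$
*In particular, there are infinitely many simple closed orbits.*

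*Proof.* Suppose that the flow is sparse. Put $A=A(x)$ and $\rho=\hat\mu(x)/A$. Choose $C>c(W)$ with $\rho<1/C$, and let $R_0$ be the constant of Proposition 4.3. Set
$$B=n+1+|\rho|,\qquad L=\frac{2B+1}{1/C-\rho},$$
and choose a multiple $N$ of $N(x)$ with $NA>L+2$. None of these numbers depends on a prime.

Let $p$ be admissible, and let $P$ be a $p$-saturated interval of length $p/(2S)$. Let $\mathcal K$ be the set of positive integers $k\equiv1\bmod N$ such that $[kA-1,kA+1]\subset P$. Then
$$\#\mathcal K\ \ge\ \frac{p/(2S)-2}{NA}-1. \tag{6.1}$$

Let $k\in\mathcal K$. The orbit $x^k$ is visible by Theorem 2.1(4). So $SH_j(x^k;\mathbb F_p)\ne0$ for some $j$, and $|j-\rho kA|\le n$ by Theorem 2.1(2). Choose $0<\varepsilon<1$ such that $kA$ is the only period in $[kA-\varepsilon,kA+\varepsilon]$. By Theorem 2.1(1) and (2.1), at least one of the groups
$$SH_j^{<kA+\varepsilon}(\mathbb F_p),\qquad SH_{j-1}^{<kA-\varepsilon}(\mathbb F_p)$$
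is nonzero. Hence there are a regular point $t_k\in P$ and an index $\alpha(k)\in\{1,\dots,R_p\}$ with
$$|t_k-kA|<1,\qquad \big|d_{\alpha(k)}(t_k)-\rho\, t_k\big|\le B. \tag{6.2}$$

We claim that $k\mapsto\alpha(k)$ is injective. Suppose that $k<k'$ and $\alpha(k)=\alpha(k')=\alpha$. Then
$$t_{k'}-t_k\ge NA-2>L.$$
On the other hand, Corollary 5.2 and (6.2) give
$$\frac{t_{k'}-t_k}{C}-1\ \le\ d_\alpha(t_{k'})-d_\alpha(t_k)\ \le\ \rho\,(t_{k'}-t_k)+2B,$$
that is, $t_{k'}-t_k\le L$. This contradiction proves the claim.

It follows that $\#\mathcal K\le R_p\le R_0$. For large admissible $p$ this contradicts (6.1). $\square$

A star-shaped domain has $c_1=0$ and finite capacity, so Theorem A follows. We record some further consequences.

**Corollary 6.2.** *Let $W$ be as in Theorem 6.1, and assume that the Reeb flow has finitely many simple closed orbits. Then every visible orbit satisfies*
$$\hat\mu(x)\ge \frac{A(x)}{c(W)}>0 .$$
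*If the flow is non-degenerate, this inequality holds for every closed orbit.*

*Proof.* The first statement is Theorem 6.1. For the second, simple non-degenerate orbits are visible, and both sides of the inequality are homogeneous under iteration. $\square$

**Corollary 6.3.** *Let $W$ be a Liouville domain with $c_1(TW)=0$. Assume that the Reeb flow on $\partial W$ has one non-degenerate simple orbit of mean index at most zero. Then it has infinitely many simple closed orbits in each of the following cases.*

1. *$W$ is a star-shaped domain in $\mathbb R^{2n}$.*
2. *$W$ is a subcritical Weinstein domain.*
3. *$W$ is displaceable in its completion.*
4. *$W$ is a fiberwise star-shaped domain in $T^*M$, where $M$ is closed and oriented and $w_2(M)$ is nonzero on $\pi_2(M)$.*

*Proof.* In all four cases $SH_*(W;\mathbb Q)=0$. See [Ci] for (1) and (2), [Ri] for (3), and [AFO] for (4). $\square$

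In the situation of Theorem 6.1, let $\nu(T)$ be the number of simple orbits of period at most $T$. Partial summation shows that
$$\limsup_{T\to\infty}\ \frac{\nu(T)(\log T)^{1+\varepsilon}}{T}=\infty\qquad\text{for every }\varepsilon>0 .$$

Corollary 6.2 also removes the hypothesis on the mean index from the known multiplicity theorems. For example, Abreu and Macarini [AM, Theorem 1], refining [DLLW], prove the next statement under the additional assumption that no closed orbit has mean index zero.

**Corollary 6.4.** *Let $\Sigma\subset\mathbb R^{2n}$ be a non-degenerate star-shaped hypersurface. Assume that, for some integer $m\equiv n \bmod 2$, no good closed orbit has Conley–Zehnder index $m$ or $-m$. Then $\Sigma$ has at least $n$ simple closed orbits. It has exactly $n$ if and only if the indices of all closed orbits have the same parity.*

*Proof.* If there are finitely many simple orbits, all mean indices are positive by Corollary 6.2, and the theorem of [AM] applies. If there are infinitely many, it remains to see that the indices do not all have the same parity. If they did, every orbit would be good and would contribute to the positive equivariant symplectic homology, which is finite-dimensional in each degree. Then no orbit could have mean index zero, and [AM] would give exactly $n$ simple orbits. $\square$

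## 7. On the optimal constant

An irrational ellipsoid with simple periods $a_1<\dots<a_n$ has exactly $n$ simple orbits and capacity $a_1$. All its closed orbits satisfy
$$\hat\mu(x)=2A(x)\sum_{j=1}^n\frac1{a_j}.$$
Letting $a_2,\dots,a_n$ tend to infinity shows that the threshold $A(x)/c(W)$ in Theorem 6.1 cannot be multiplied by any constant larger than $2$. Our argument gains one degree on each interval of length $C$, whereas the generator $u$ has degree $-2$. This suggests the following statement, which we have not proved.

**Conjecture 7.1.** *Theorem 6.1 holds under the weaker assumption $\hat\mu(x)<2A(x)/c(W)$.*
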